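\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}{Question}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\symdiff{\mathbin{\bigtriangleup}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\tr}{tr}
\newcommand\s{\subseteq}
\newcommand\rest{\mathbin{\upharpoonright}}
\newcommand\cat{{}^{\frown}}
\newcommand\pow{\mathcal P}
\newcommand\bP{\mathbb P}
\newcommand\bQ{\mathbb Q}
\newcommand\bR{\mathbb R}
\newcommand\bB{\mathbb B}
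\newcommand\bL{\mathbb L}
\newcommand*\axiomfont[1]{\textsf{\textup{#1}}}
\newcommand\zfc{\axiomfont{ZFC}}
\newcommand\gch{\axiomfont{GCH}}

\begin{document}
\title[The continuum function above a strongly compact cardinal]{The continuum function above a strongly compact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be strongly compact and let $\alpha<\kappa$. We prove that if $2^\delta<\delta^{+\alpha}$ for all large regular $\delta<\kappa$, then $2^\lambda<\lambda^{+\alpha}$ for all $\lambda\ge\kappa$. The case $\alpha=2$ gives You's recent solution of Woodin's problem. For constant finite gaps below $\kappa$, we show that this is the only constraint. In particular, $\gch$ can fail at every regular cardinal below a strongly compact cardinal and hold from that cardinal on. This answers a question of Apter.
\end{abstract}
\maketitle

\section{Introduction}

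The values of the continuum function at different regular cardinals are nearly independent of one another. By Easton's theorem, every monotone assignment compatible with K\"onig's theorem can be forced over a model of the Generalized Continuum Hypothesis ($\gch$).

A large cardinal $\kappa$ ties the values above $\kappa$ to those below it. If $\kappa$ is supercompact, then $V_\kappa\prec_{\Sigma_2}V$, so bounds such as $2^\delta\le\delta^{++}$ and $2^\delta\ge\delta^{++}$ pass from the regular cardinals below $\kappa$ to all regular cardinals. A strongly compact cardinal need not have this reflection property, although Solovay \cite{Solovay} showed that the Singular Cardinal Hypothesis holds above it.

Woodin asked whether $\gch$ below a strongly compact cardinal implies $\gch$ (see \cite{Apter2000}), and You \cite{You} recently proved that it does. Applied to a weaker hypothesis such as $2^\delta\le\delta^{++}$, You's argument gives $2^\lambda\le(2^{<\lambda})^{++}$. This estimate allows the gap to grow at each successive cardinal. Our first theorem shows that it does not grow.

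\begin{mainthm}\label{thma}
Suppose that $\kappa$ is strongly compact, $\alpha<\kappa$ is an ordinal, and $2^\delta<\delta^{+\alpha}$ for all sufficiently large regular $\delta<\kappa$. Then $2^\lambda<\lambda^{+\alpha}$ for every cardinal $\lambda\ge\kappa$.
\end{mainthm}

You's theorem follows by taking $\alpha=2$. For lower bounds, the following variant of Woodin's question has been raised.

\begin{q}[Apter, {\cite{Apter2012}}]\label{qapter}
If $\gch$ fails at all regular cardinals below a strongly compact cardinal $\kappa$, does it have to fail at a regular cardinal $\lambda\ge\kappa$?
\end{q}

Apter \cite{Apter2012} gave a negative answer in the absence of the full Axiom of Choice. In $\zfc$, Levinski \cite{Levinski} showed that a measurable cardinal can be the first regular cardinal at which $\gch$ holds, and Apter \cite{Apter2022} built a model in which $\gch$ fails at every inaccessible cardinal except one strongly compact cardinal. Our second theorem answers Question~\ref{qapter} in $\zfc$.

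\begin{mainthm}\label{thmb}
Assume $\gch$, and suppose that $\kappa$ is supercompact and no cardinal above $\kappa$ is inaccessible. Let $1\le m<\omega$. Let $F$ be a nondecreasing class function from the regular cardinals $\lambda\ge\kappa$ to the cardinals, with $\lambda<F(\lambda)\le\lambda^{+m}$. Then there is a forcing extension, preserving all cardinals and cofinalities $\ge\kappa$, in which:
\begin{enumerate}
\item $\kappa$ is strongly compact;
\item $2^\delta=\delta^{+m}$ for every regular $\delta<\kappa$;
\item $2^\lambda=F(\lambda)$ for every regular $\lambda\ge\kappa$.
\end{enumerate}
\end{mainthm}

By Theorem~\ref{thma}, the condition $F(\lambda)\le\lambda^{+m}$ is necessary for (1)--(3). So over such a ground model, the two theorems determine exactly which Easton functions can be realized from $\kappa$ on when the gap below $\kappa$ is a finite constant.

\begin{maincor}\label{corc}
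If a supercompact cardinal is consistent with $\zfc$, then so is a strongly compact cardinal $\kappa$ such that $2^\delta=\delta^{++}$ for every regular $\delta<\kappa$ and $2^\lambda=\lambda^+$ for every cardinal $\lambda\ge\kappa$.
\end{maincor}

The proof of Theorem~\ref{thma} combines You's method of counting traces with an argument of Baumgartner \cite{Baumgartner} on almost disjoint families, and it needs an additional step at singular cardinals.

Theorem~\ref{thmb} is proved by induction on the degree of strong compactness. The measures already obtained give a Prikry-type forcing that collapses an interval $[\kappa,\rho)$. Placed at stage $\kappa$ on the target side of an embedding, this forcing removes the cardinals at which the two prescribed patterns conflict, and so yields further measures. We use Gitik's iteration \cite{Gitik86,GitikHB} and Hamkins' lottery sums \cite{Hamkins}. The use of such iterations to preserve strong compactness goes back to Apter and Gitik \cite{ApterGitik}. The relabelling of Cohen generics follows Levinski \cite{Levinski}, and the piecewise master conditions follow Magidor \cite{Magidor}.

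\section{Preliminaries}\label{sec:prelim}

For background see \cite{Jech,Kanamori}. We write $\lambda^{+\alpha}$ for the $\alpha$th cardinal successor of $\lambda$, and $j[X]$ for the pointwise image of $X$. A superscript $M$ marks a computation in $M$. A \emph{fine measure} on $\pow_\kappa(\lambda)$ is a $\kappa$-complete ultrafilter containing $\{x\mid\eta\in x\}$ for all $\eta<\lambda$. A regular uncountable $\kappa$ is strongly compact iff such measures exist for arbitrarily large $\lambda$.

\begin{fact}\label{farith}
\leavevmode
\begin{enumerate}
\item \textup{(Solovay \cite{Solovay})} If $\kappa$ is strongly compact, then $\tau^{<\kappa}=\tau$ for all regular $\tau\ge\kappa$, and $2^\lambda=\lambda^+$ for all singular strong limit $\lambda>\kappa$.
\item \textup{(\cite[Chapter~5]{Jech})} If $\lambda$ is singular, then $2^\lambda=(2^{<\lambda})^{\cf(\lambda)}$. If the continuum function is also eventually constant below $\lambda$, then $2^\lambda=2^{<\lambda}$.
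\end{enumerate}
\end{fact}

The following lemma is due to Ketonen \cite{Ketonen}. We recall the short proof.

\begin{lemma}\label{lcover}
Let $j:V\to M$ be the ultrapower by a fine measure on $\pow_\kappa(\lambda)$. For regular $\mu\in[\kappa,\lambda]$, put $d_\mu:=\cf^M(\sup j[\mu])$. Then:
\begin{enumerate}
\item there is $D_\mu\in M$ with $j[\mu]\s D_\mu\s\sup j[\mu]$ and $|D_\mu|^M=d_\mu$;
\item $\cf(d_\mu)=\mu$, the map $\mu\mapsto d_\mu$ is nondecreasing, and $\sup_\mu d_\mu<j(\kappa)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\vec S=\langle S_\eta\mid\eta<\mu\rangle$ consist of disjoint stationary subsets of $\mu$ whose elements have cofinality $\omega$. Let $C\in M$ be a club in $\sup j[\mu]$ of order type $d_\mu$. Since $j$ is continuous at ordinals of cofinality $\omega$, the set $j^{-1}[C]$ is unbounded and $\omega$-closed in $\mu$. It therefore meets every $S_\eta$. So
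$$D_\mu:=\{\eta<\sup j[\mu]\mid j(\vec S)_\eta\cap C\ne\emptyset\}$$
contains $j[\mu]$. Disjointness gives $|D_\mu|^M\le d_\mu$, and equality holds because $D_\mu$ is cofinal in $\sup j[\mu]$.

(2) We have $\cf(d_\mu)=\cf(\sup j[\mu])=\mu$. Every set in $M$ containing $j[\mu]$ has $M$-cardinality at least $d_\mu$. Apply this to $D_{\mu'}$ for $\mu'>\mu$, and to the set represented by the identity function, whose $M$-cardinality is less than $j(\kappa)$.
\end{proof}

In forcing, $q\le p$ means that $q$ is stronger, and \emph{$\gamma$-closed} refers to sequences of length less than $\gamma$.

\begin{defn}
A forcing $(\bR,\le)$ with a second preorder ${\le^*}\s{\le}$ is of \emph{Prikry type} iff for every condition $r$ and every sentence of the forcing language, some $r'\le^*r$ decides the sentence. It is \emph{weakly $\gamma$-closed} iff $\le^*$ is $\gamma$-closed.
\end{defn}

If $\gamma$ is a cardinal, a weakly $\gamma$-closed Prikry-type forcing adds no bounded subsets of $\gamma$. We regard an ordinary forcing as being of Prikry type with ${\le^*}={\le}$.

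\begin{fact}[Easton; see {\cite[Theorem~15.18]{Jech}} and its proof]\label{feaston}
Suppose that $\gamma$ is regular, $2^{<\gamma}=\gamma$, and $\gch$ holds from $\gamma$ on. Let $f$ be a nondecreasing function on the regular cardinals in an interval $[\gamma,\beta)$, where $\beta\le\mathrm{Ord}$, such that each $f(\delta)$ is a regular cardinal above $\delta$. Let $\bQ^f$ consist of the set functions into $2$ defined on triples $(\delta,\eta,\epsilon)$ with $\eta<f(\delta)$ and $\epsilon<\delta$, such that for each regular $\tau\ge\gamma$, fewer than $\tau$ triples in the domain have $\delta\le\tau$. Order $\bQ^f$ by reverse inclusion.

Then $\bQ^f$ is closed under unions of fewer than $\gamma$ pairwise compatible conditions, preserves cardinals and cofinalities, and forces $2^\delta=f(\delta)$. For regular $\tau\ge\gamma$ it factors as $\bQ^f_{\le\tau}\times\bQ^f_{>\tau}$. The first factor is $\tau^+$-cc. The second is $\tau^+$-closed and adds no $\tau$-sequences of ordinals over the extension by the first.
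\end{fact}

\section{Proof of Theorem~\ref{thma}}\label{sec:upper}

In the next definition and two lemmas, $j:V\to M$, $d_\mu$ and $D_\mu$ are as in Lemma~\ref{lcover}.

\begin{defn}
Let $d$ be an infinite cardinal of $M$ and let $\mu$ be an infinite cardinal. A set $L\s M$ is \emph{$(d,\mu)$-thin} iff $|L\cap T|\le\mu$ for every $T\in M$ with $|T|^M\le d$.
\end{defn}

\begin{lemma}\label{lcount}
Suppose that $L\s Z\in M$, that $L$ is $(d,\mu)$-thin, and that $|L|\ge\mu^{+\beta}$ with $\beta>0$. Then $|Z|^M\ge(d^{+\beta})^M$.
\end{lemma}
\begin{proof}
We show by induction on $\gamma$ that $L$ is $((d^{+\gamma})^M,\mu^{+\gamma})$-thin. A set of $M$-cardinality $(d^{+\gamma+1})^M$ is the union of a well-ordered increasing chain of sets in $M$ of smaller $M$-cardinality. Each of these meets $L$ in at most $\mu^{+\gamma}$ points, so the union meets $L$ in at most $\mu^{+\gamma+1}$ points. For limit $\gamma$, a set of $M$-cardinality $(d^{+\gamma})^M$ is the union of $|\gamma|\le\mu^{+\gamma}$ sets in $M$ of smaller $M$-cardinality, and the bound follows again.

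If $|Z|^M\le(d^{+\gamma})^M$ for some $\gamma<\beta$, we would thus have $|L|\le\mu^{+\gamma}$.
\end{proof}

In our terminology, \cite[Lemma~3.1]{You} provides a $(d_\mu,2^{<\mu})$-thin set. The main point of this section is to replace $2^{<\mu}$ by $\mu$.

\begin{lemma}\label{lthin}
Suppose that $\mu\in[\kappa,\lambda]$ and $\tau$ are regular, $2^{<\mu}<\mu^{+\kappa}$, and $2^{<\mu}<\tau\le2^\mu$. Then there is a $(d_\mu,\mu)$-thin set $L\s\pow(D_\mu)^M$ of cardinality $\tau$.
\end{lemma}
\begin{proof}
For $\mathcal A\s\pow(\mu)$, let $\tr(\mathcal A):=\{(\gamma,A\cap\gamma)\mid A\in\mathcal A,\ \gamma<\mu\}$. The first step is essentially Baumgartner's argument \cite{Baumgartner}.

\begin{claim}
There is $\mathcal A\s\pow(\mu)$ with $|\mathcal A|=\tau$ and $|\tr(\mathcal A)|=\mu$.
\end{claim}
\begin{proof}
Choose $\mathcal A$ of cardinality $\tau$ so that $\sigma:=|\tr(\mathcal A)|$ is least. Then $\mu\le\sigma\le2^{<\mu}$. Suppose that $\sigma>\mu$. Since $\sigma<\mu^{+\kappa}$, we have $\cf(\sigma)\ne\mu$.

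Write $\tr(\mathcal A)$ as an increasing union of sets $T_\xi$, $\xi<\cf(\sigma)$, each of size less than $\sigma$. As $\cf(\sigma)\neq\mu$, for each $A\in\mathcal A$ some $T_\xi$ contains $(\gamma,A\cap\gamma)$ for cofinally many $\gamma<\mu$. Since $\tau>\sigma$ is regular, one $\xi$ works for all members of a family $\mathcal A'\s\mathcal A$ of size $\tau$. Then $|\tr(\mathcal A')|\le|T_\xi|\cdot\mu<\sigma$, contrary to the choice of $\mathcal A$.
\end{proof}

Fix such an $\mathcal A$. Put $A^*:=j(A)\cap D_\mu$ and $L:=\{A^*\mid A\in\mathcal A\}$. As You observed, $j[\mu]\s D_\mu$ implies that for $A\ne B$,
\begin{equation}\label{eqsplit}
\min(A^*\symdiff B^*)=j(\min(A\symdiff B)).
\end{equation}
In particular $|L|=\tau$.

Let $T\in M$ be a subset of $\pow(D_\mu)$ with $|T|^M<d_\mu$. The set of ordinals $\min(X\symdiff Y)$ for distinct $X,Y\in T$ lies in $M$ and has $M$-cardinality less than $d_\mu$. It is therefore contained in $j(\gamma)$ for some $\gamma<\mu$. By \eqref{eqsplit}, the map $A\mapsto A\cap\gamma$ is injective on $\{A\in\mathcal A\mid A^*\in T\}$. Hence $|L\cap T|\le|\tr(\mathcal A)|=\mu$.

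Finally, since $\cf(d_\mu)=\mu$, a set of $M$-cardinality $d_\mu$ is the union of $\mu$ sets in $M$ of smaller $M$-cardinality. So $L$ is $(d_\mu,\mu)$-thin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
The hypothesis implies $\alpha\ge2$. Suppose that $\lambda\ge\kappa$ is least with $2^\lambda\ge\lambda^{+\alpha}$. Then $2^\mu<\lambda^{+\alpha}$ for all $\mu<\lambda$. Let $j:V\to M$ be the ultrapower by a fine measure on $\pow_\kappa(\lambda)$. Then $M$ is closed under $\kappa$-sequences, and $j(\alpha)=\alpha$, so
\begin{equation}\label{eqM}
M\models 2^\delta<\delta^{+\alpha}\text{ for every regular }\delta\in[\kappa,j(\kappa)).
\end{equation}

\emph{Case 1: $\lambda$ is regular.} The cardinal $\lambda^{+\alpha}$ is a successor or has cofinality less than $\kappa$. As the continuum function is monotone and $\lambda$ is regular, $2^{<\lambda}<\lambda^{+\alpha}$. Consider any successor ordinal $\beta\le\alpha$ with $2^{<\lambda}<\lambda^{+\beta}$. Lemma~\ref{lthin} with $\tau=\lambda^{+\beta}$ and Lemma~\ref{lcount} give $M\models2^{d_\lambda}\ge d_\lambda^{+\beta}$. These $\beta$ have supremum $\alpha$, so \eqref{eqM} fails at $\delta=d_\lambda$.

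\emph{Case 2: $\lambda$ is singular.} By Fact~\ref{farith}(1), $\lambda$ is not a strong limit. So there is $\mu\in[\kappa,\lambda)$ with $\lambda\le2^\mu<\mu^{+\alpha}$, and hence $\cf(\lambda)<\kappa$. By Fact~\ref{farith}(2), the continuum function is not eventually constant below $\lambda$. Thus $2^{<\lambda}=\lambda^{+\gamma}$ for a nonzero limit ordinal $\gamma\le\alpha$. Moreover,
$$2^\lambda=(2^{<\lambda})^{\cf(\lambda)}\le(\lambda^{+\gamma+1})^{<\kappa}=\lambda^{+\gamma+1},$$
so $\alpha\le\gamma+1$. Let $d<j(\kappa)$ be the supremum of the $d_\mu$ for regular $\mu\in[\kappa,\lambda)$.

We claim that $M\models2^d\ge d^{+\gamma}$. Fix $\beta$ with $0<\beta<\gamma$. If $\mu\in[\kappa,\lambda)$, then the least $\mu'$ with $2^{\mu'}>2^\mu$ is below $\lambda$, and it is regular by Fact~\ref{farith}(2). We can therefore choose regular cardinals $\mu_i\ge\kappa$ for $i<\cf(\lambda)$, increasing and cofinal in $\lambda$, with
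$$\lambda^{+\beta}\le2^{<\mu_i}<2^{\mu_i}<\mu_i^{+\alpha}.$$
By Lemma~\ref{lthin} with $\tau=(2^{<\mu_i})^+$, there are distinct sets $X^i_\xi\in\pow(D_{\mu_i})^M$, $\xi<\lambda^{+\beta}$, that form a $(d_{\mu_i},\mu_i)$-thin family. Put
$$x_\xi:=\langle X^i_\xi\mid i<\cf(\lambda)\rangle,\qquad L:=\{x_\xi\mid\xi<\lambda^{+\beta}\}.$$
By the closure of $M$, the set $L$ is contained in $Z:=(\prod_i\pow(D_{\mu_i}))^M$, and $|Z|^M\le(2^d)^M$.

Let $T\in M$ be a subset of $Z$ with $|T|^M\le d$. Write $T=\bigcup_iT_i$, where $T_i\in M$ and $|T_i|^M\le d_{\mu_i}$. The set $\{x(i)\mid x\in T_i\}\in M$ contains $X^i_\xi$ for at most $\mu_i$ indices $\xi$, so $|L\cap T_i|\le\mu_i$. Hence $L$ is $(d,\lambda)$-thin. Lemma~\ref{lcount} gives $M\models2^d\ge d^{+\beta}$, and the claim follows.

Now work in $M$ and let $\delta:=d^+$. Then $2^\delta\ge d^{+\gamma}=\delta^{+\gamma}$. Since $\delta^{+\gamma}$ has cofinality less than $\kappa$, K\"onig's theorem gives $2^\delta\ge\delta^{+\gamma+1}\ge\delta^{+\alpha}$. This contradicts \eqref{eqM}.
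\end{proof}

\section{The forcing}\label{sec:forcing}

\subsection{Collapsing algebras}
Let $\kappa$ be inaccessible. We need to collapse a cardinal $\mu$ to $\kappa$ without adding bounded subsets of $\kappa$. When $\cf(\mu)<\kappa$, only measures on cardinals below $\mu$ will be available. The following is an abstract version of Gitik's forcing for changing cofinalities \cite{Gitik86}.

\begin{defn}\label{dsystem}
Let $0<\nu<\kappa$, and let $\langle\mu_i\mid i<\nu\rangle$ be a nondecreasing sequence of cardinals $\ge\kappa$ with $\mu_i^{<\kappa}=\mu_i$. Put $X_i:=\prod_{k<i}\pow_\kappa(\mu_k)$. A \emph{system} $\mathcal S$ of \emph{length} $\nu$ and \emph{height} $\sup_i\mu_i$ consists of $\kappa$-complete Boolean homomorphisms $\pi_{ik}:\pow(X_k)\to\pow(X_i)$, for $i\le k<\nu$, such that:
\begin{enumerate}
\item[(S1)] $\pi_{ii}$ is the identity and $\pi_{ik}\circ\pi_{kl}=\pi_{il}$;
\item[(S2)] $t\in\pi_{ik}(\{s\in X_k\mid t\s s\})$ for all $t\in X_i$;
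\item[(S3)] $\pi_{i,i+1}(\{s\in X_{i+1}\mid\eta\in s(i)\})=X_i$ whenever $i+1<\nu$ and $\eta<\mu_i$.
\end{enumerate}
\end{defn}

Applying (S2) to the members of a set $A\s X_i$ and of its complement, we get
\begin{equation}\label{eqcyl}
\pi_{ik}(\{s\in X_k\mid s\rest i\in A\})=A.
\end{equation}

Suppose that $\mathcal S$ has limit length $\nu$ and height $\mu$. Let $X:=\bigcup_{i<\nu}X_i$, so that $|X|\le\mu$. For $b\s X$ write $b_i:=b\cap X_i$, and define
$$\bB(\mathcal S):=\{b\s X\mid\pi_{ik}(b_k)=b_i\text{ for all }i\le k<\nu\}.$$
This family is closed under complements and under intersections of fewer than $\kappa$ sets. For $t\in X_i$, by \eqref{eqcyl} there is a unique $[t]\in\bB(\mathcal S)$ with $[t]_k=\{s\in X_k\mid t\s s\}$ for all $k\ge i$.

Let $\bR(\mathcal S)$ be the set of pairs $(t,b)$ with $t\in b\in\bB(\mathcal S)$. Put $(t',b')\le(t,b)$ iff $b'\s b$, and $(t',b')\le^*(t,b)$ iff in addition $t'=t$. As a forcing, $\bR(\mathcal S)$ is equivalent to $\bB(\mathcal S)$.

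\begin{lemma}\label{lalgebra}
Let $\mathcal S$ be a system of limit length $\nu$ and height $\mu$.
\begin{enumerate}
\item $\bB(\mathcal S)$ is a complete Boolean algebra. It is $\mu^+$-cc and has size at most $2^\mu$.
\item $\bR(\mathcal S)$ is a weakly $\kappa$-closed Prikry-type forcing.
\item For each $i<\nu$, the set $\{[t]\mid t\in X_i\}$ is a maximal antichain. A generic filter $K$ determines a sequence $g:=\bigcup\{t\mid[t]\in K\}$ of length $\nu$ with $\bigcup_{i<\nu}g(i)=\mu$. Consequently, $K$ makes $\kappa$ a singular cardinal and collapses $\mu$ to $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The chain condition and the size follow from $|X|\le\mu$. Let $\mathcal E\s\bB(\mathcal S)$. Let $c$ be the intersection of all sets $e\s X$ that contain $\bigcup\mathcal E$ and satisfy $\pi_{ik}(e_k)\s e_i$ for all $i\le k$. Then $c$ has the same two properties, so $\pi_{ik}(c_k)$ decreases as $k$ grows. Define $c'\s c$ by $c'_i:=\bigcap_{k\ge i}\pi_{ik}(c_k)$. Since $\nu<\kappa$,
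$$\pi_{ik}(c'_k)=\bigcap_{l\ge k}\pi_{il}(c_l)=c'_i,$$
so $c'\in\bB(\mathcal S)$. For $b\in\mathcal E$ we have $b_i=\pi_{ik}(b_k)\s\pi_{ik}(c_k)$ for all $k\ge i$, so $b\s c'$. Every upper bound of $\mathcal E$ in $\bB(\mathcal S)$ contains $c$. Thus $c'=\sup\mathcal E$.

(2) Weak closure is witnessed by intersections. Given $(t,b)$ and a sentence with Boolean value $c$, one of $b\cap c$ and $b\setminus c$ contains $t$.

(3) If $b\in\bB(\mathcal S)$ and $b_k\neq\emptyset$, then $b_l\ne\emptyset$ for all $l\ge k$. So every nonzero $b$ meets $[t]$ for some $t\in X_i$. The sets $[t]$, $t\in X_i$, are pairwise disjoint, and $t\s t'$ implies $[t']\s[t]$. Hence $g$ is a sequence of length $\nu$.

Given $\eta<\mu$ and a nonzero $b$, choose $i$ with $\eta<\mu_i$ and $b_i\ne\emptyset$. By (S3), $\pi_{i,i+1}$ sends $\{s\in b_{i+1}\mid\eta\in s(i)\}$ to $b_i$, so this set has a member $s$. The nonzero element $b\cap[s]$ forces $\eta\in g(i)$. Thus $\mu$ is a union of fewer than $\kappa$ sets of size less than $\kappa$, while $\kappa$ remains a cardinal by (2).
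\end{proof}

\subsection{The iteration below $\kappa$}
From now on we assume the hypotheses of Theorem~\ref{thmb}. By \cite{Laver}, there is $\ell:\kappa\to V_\kappa$ such that for every cardinal $\theta\ge\kappa$, some normal fine measure on $\pow_\kappa(\theta)$ has an ultrapower embedding $j$ with $j(\ell)(\kappa)=\theta$.

Define a continuous sequence $\langle\alpha_\xi\mid\xi\le\kappa\rangle$ by $\alpha_0:=\omega$ and $\alpha_{\xi+1}:=\max(\alpha_\xi,|\ell(\xi)|)^{+\omega}$. Call $\xi$ a \emph{closure point} iff $\xi$ is inaccessible and $\alpha_\xi=\xi$. Then $\kappa$ is a closure point, and the closure points are stationary in $\kappa$.

\begin{defn}
An \emph{$(\alpha,\beta)$-block} is a weakly $\alpha$-closed Prikry-type forcing of size at most $\beta^{++}$ which forces that $\beta$ is a strong limit cardinal and that $2^\delta=\delta^{+m}$ for all regular $\delta\in[\alpha,\beta)$.
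\end{defn}

We define $\bP_\xi$ for $\xi\le\kappa$ by recursion. Let $\dot\bL_\xi$ be a $\bP_\xi$-name for the lottery sum of all $(\alpha_\xi,\alpha_{\xi+1})$-blocks whose underlying set is contained in $\alpha_{\xi+1}^{++}$. This is their disjoint union with a new greatest element $1$. We declare \emph{every} condition to be $\le^*1$. Thus $\dot\bL_\xi$ is forced to be of Prikry type and weakly $\alpha_\xi$-closed.

A condition in $\bP_\xi$ is a sequence $p=\langle p(\eta)\mid\eta<\xi\rangle$, where $p(\eta)$ is a $\bP_\eta$-name for an element of $\dot\bL_\eta$, taken up to forced equality. We require the support $\{\eta\mid p(\eta)\neq1\}$ to be bounded below every closure point $\le\xi$. Put $q\le p$ iff
\begin{itemize}
\item $q\rest\eta\Vdash q(\eta)\le p(\eta)$ for all $\eta<\xi$, and
\item $q\rest\eta\Vdash q(\eta)\le^*p(\eta)$ for all but finitely many $\eta<\xi$.
\end{itemize}
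Put $q\le^*p$ iff there are no exceptions in the second clause. Counting names using $\gch$ gives $|\bP_\xi|\le\alpha_\xi^{+3}$.

Let $\zeta\le\xi$. For $r\in\bP_\zeta$ and $p\in\bP_\xi$, put $r\cat p:=r\cup p\rest[\zeta,\xi)$. A \emph{$\zeta$-tail} is a condition that is trivial below $\zeta$. We say that $p$ \emph{decides $\sigma$ modulo $\zeta$} iff $r\cat p$ decides $\sigma$ for densely many $r\in\bP_\zeta$. The next lemma is Gitik's \cite{Gitik86,GitikHB}. We prove it in the form that we need.

\begin{lemma}\label{ltail}
Let $\zeta\le\xi\le\kappa$, and consider the forcing $\bP_\xi$.
\begin{enumerate}
\item Every $\le^*$-decreasing sequence of $\zeta$-tails of length less than $\alpha_\zeta$ has a $\le^*$-lower bound that is a $\zeta$-tail.
\item For every $\zeta$-tail $p$ and every sentence $\sigma$, some $\zeta$-tail $q\le^*p$ decides $\sigma$ modulo $\zeta$.
\item $\bP_\xi$ adds no bounded subsets of $\alpha_\zeta$ over the extension by $\bP_\zeta$.
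\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take lower bounds coordinate by coordinate on the union of the supports. This union is a legal support, since closure points above $\zeta$ exceed $\alpha_\zeta$. Part (3) follows from (1) and (2) by deciding each statement ``$\eta\in\dot x$'' modulo $\zeta$.

For (2) and $\eta\in[\zeta,\xi]$, let $D^+_\eta$ be the set of $r\in\bP_\eta$ for which some $q\le^*r\cat p$ with $q\rest\eta=r$ forces $\sigma$. Define $D_\eta^-$ in the same way using $\neg\sigma$, and let $D_\eta:=D_\eta^+\cup D_\eta^-$. These sets are open.

Witnesses $q_r$ for the members $r$ of an antichain in $D_\eta$ can be mixed. For $\iota\ge\eta$, let $q(\iota)$ name $q_r(\iota)$ if $r$ is in the generic filter, and $p(\iota)$ if no member of the antichain is. The support is legal, since closure points above $\eta$ exceed $|\bP_\eta|$. We obtain an $\eta$-tail $q$ that is $\le^*$ the $\eta$-tail of $p$, with $r\cat q$ equivalent to $q_r$ for each $r$ in the antichain. This has two consequences. First, if $D_\eta^\pm$ is dense below $r$, then $r\in D_\eta^\pm$. Second, it suffices to show that $D_\zeta$ is dense.

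Suppose that $r_0\in\bP_\zeta$ has no extension in $D_\zeta$. We construct $p^*\le^*r_0\cat p$, with $p^*\rest\zeta=r_0$ and with no new coordinates in its support, so that for every $\eta\in[\zeta,\xi]$ the condition $p^*\rest\eta$ has no extension in $D_\eta$. This is a contradiction, because $D_\xi$ is dense.

Suppose that $p^*\rest\eta$ has been defined. If $p(\eta)=1$, put $p^*(\eta):=1$. If some $r\le p^*\rest(\eta+1)$ were in $D_{\eta+1}$, the same witness would show $r\rest\eta\in D_\eta$, since every condition is $\le^*1$. If $p(\eta)\ne1$, let $p^*(\eta)$ name a $\le^*$-extension of $p(\eta)$ that decides, for each sign, whether the $\bP_{\eta+1}$-generic filter meets $D^\pm_{\eta+1}$. Suppose that some $r\le p^*\rest(\eta+1)$ lies in, say, $D^+_{\eta+1}$. Then $r\rest\eta$ forces that $p^*(\eta)$ makes the positive decision. So $D^+_{\eta+1}$ is dense below $(r\rest\eta)\cat p^*(\eta)$, and hence contains it. The witness for this shows $r\rest\eta\in D^+_\eta$, which is impossible.

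Finally, let $\eta>\zeta$ be a limit and suppose that $r\le p^*\rest\eta$ lies in $D_\eta$. Choose $\eta'\in[\zeta,\eta)$ above the finitely many exceptional coordinates in the relation $r\le p^*\rest\eta$. The witness for $r$ then shows $r\rest\eta'\in D_{\eta'}$, which is again impossible.
\end{proof}

Let $\bP:=\bP_\kappa$.

\begin{lemma}\label{lbelow}
The forcing $\bP$ has size $\kappa$ and is $\kappa$-cc. It forces that $\kappa$ is inaccessible and that $2^\delta=\delta^{+m}$ for all regular $\delta<\kappa$.
\end{lemma}
\begin{proof}
Supports are bounded in $\kappa$, so $|\bP|=\kappa$. Given conditions $p_\xi$ for $\xi<\kappa$, Fodor's lemma yields closure points $\xi<\xi'$ such that $p_{\xi'}\rest\xi'$ is $p_\xi\rest\xi$ followed by trivial conditions, and the support of $p_\xi$ is contained in $\xi'$. Then $(p_\xi\rest\xi')\cat p_{\xi'}$ extends both conditions. So $\bP$ is $\kappa$-cc.

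Next, an $(\alpha_\xi,\alpha_{\xi+1})$-block exists in every extension by $\bP_\xi$. Let $\gamma:=\max(\alpha_\xi,|\ell(\xi)|)^{+4}$, computed in $V$. Since $|\bP_\xi|<\gamma$, in the extension $\gamma$ is regular, $2^{<\gamma}=\gamma$, and $\gch$ holds from $\gamma$ on. Let $\delta$ be the least regular cardinal $\ge\alpha_\xi$ there. After forcing with $\Coll(\delta,\gamma)$, we have $2^{<\delta}=\delta$, $\gch$ holds from $\delta$ on, and $\alpha_{\xi+1}=\delta^{+\omega}$. Follow this by the Easton product for $f(\delta^{+n}):=\delta^{+n+m}$, $n<\omega$. The composition is $\delta$-closed and is a block.

By induction on $\xi\le\kappa$, it now follows that $\bP_\xi$ forces $\alpha_\xi$ to be a strong limit cardinal and $2^\delta=\delta^{+m}$ for all regular $\delta<\alpha_\xi$. At successor steps the generic filter chooses a block, and by Lemma~\ref{ltail}(3) later stages preserve what has been arranged.
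\end{proof}

\section{Proof of Theorem~\ref{thmb}}\label{sec:lift}

Let $G\s\bP$ be generic. In $V[G]$, $\gch$ holds from $\kappa$ on. Let $\bQ:=\bQ^F$ be the Easton product computed there, let $H\s\bQ$ be generic, and put $W:=V[G][H]$.

By Fact~\ref{feaston} and Lemma~\ref{lbelow}, clauses (2) and (3) of Theorem~\ref{thmb} hold in $W$, and cardinals and cofinalities $\ge\kappa$ are preserved. In $W$ we have $\mu^{<\kappa}=\mu$ whenever $\cf(\mu)\ge\kappa$. Also, every singular $\mu>\kappa$ is a strong limit and satisfies $2^\mu=\mu^{\cf(\mu)}=\mu^+$, since all $\cf(\mu)$-sequences of ordinals are added by a forcing of size less than $\mu$.

It remains to produce fine measures in $W$. The following lemma is the inductive step.

\begin{lemma}\label{lkey}
Work in $W$. Let $\lambda\ge\kappa$ be regular, and let $\rho\ge\kappa$ be the least regular cardinal with $F(\rho)=F(\lambda)$. Assume one of the following:
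\begin{itemize}
\item $\rho=\mu^+>\kappa$, $\mathcal S$ is a system of limit length $\nu$ and height $\mu$, and $\bB=\bB(\mathcal S)$;
\item $\rho=\kappa$, $\nu=0$, and $\bB$ is the two-element algebra.
\end{itemize}
Let $Y:={}^{\nu+1}\pow_\kappa(\lambda)$. Then there is a $\kappa$-complete homomorphism $\pi:\pow(Y)\to\bB$ such that:
\begin{enumerate}
\item[(a)] $\pi(\{y\mid\eta\in y(\nu)\})=1$ for all $\eta<\lambda$;
\item[(b)] $[t]\s\pi(\{y\mid t\s y\})$ for all $i<\nu$ and $t\in X_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We write the proof for the first case. For $\rho=\kappa$, omit all mention of $\mathcal S$ and take $g$ to be empty.

Write $F(\lambda)=\theta^+$. Then $\theta=\rho^{+k}$ for some $k<m$, so $\theta$ is regular, and $\lambda\le\theta$. Moreover, $2^\mu\le\theta$ in $W$. For regular $\mu$ this holds by the minimality of $\rho$, and for singular $\mu$ it holds because $2^\mu=\rho$.

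In $V$, let $j:V\to M$ be the ultrapower by a normal fine measure on $\pow_\kappa(\theta)$ with $j(\ell)(\kappa)=\theta$. Then $M$ is closed under $\theta$-sequences in $V$, and $M[G]$ is closed under $\theta$-sequences in $V[G]$. We also have $(\theta^+)^M=\theta^+=|j(\kappa)|$.

Put $\bP^*:=j(\bP)$ and $\beta:=(\theta^{+\omega})^M$. Then $\bP^*_\kappa=\bP$, and for $p\in\bP$ the condition $j(p)$ is $p$ followed by trivial conditions. Stage $\kappa$ of $\bP^*$ is the lottery sum of the $(\kappa,\beta)$-blocks.

Define $f\in M$ on the $M$-regular cardinals in $[\kappa,\beta)$ by
$$f(\delta):=\begin{cases}F(\delta)&\text{if }\delta<\rho,\\(\delta^{+m})^M&\text{if }\delta\ge\rho.\end{cases}$$
For $\delta<\rho$ we have $f(\delta)\le\theta$. For $\delta\ge\rho$ we have $\theta^+\le f(\delta)<j(\kappa)$, so $|f(\delta)|=\theta^+$ in $V$. In particular, $f$ is nondecreasing. Let $\bQ^f$ be computed in $M[G]$.

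\begin{claim}\label{clgeneric}
There are an $M[G]$-generic filter $H^*\s\bQ^f$ in $W$ and a sequence of bijections $e_\delta:f(\delta)\to F(\delta)$ in $V$, indexed by the regular $\delta\in[\kappa,\lambda]$, such that $\mathcal S,\bB\in M[G][H^*]$ and
\begin{equation}\label{eqrelabel}
\textstyle(\bigcup H^*)(\delta,\eta,\epsilon)=(\bigcup H)(\delta,e_\delta(\eta),\epsilon).
\end{equation}
\end{claim}
\begin{proof}
The forcing $\bQ^f_{>\theta}$ is $\theta^+$-closed in $V[G]$, and $M[G]$ contains at most $\theta^+$ of its dense subsets. So there is an $M[G]$-generic filter $H^+\in V[G]$ for it.

Since $2^\mu\le\theta$, the pair $(\mathcal S,\bB)$ is coded by a set $Z\s\theta$ in $V[G][H_{\le\theta}]$. By the chain condition, some name for $Z$ mentions at most $\theta$ pairs $(\delta,\eta)$. In $V$, choose injections $e_\delta:f(\delta)\to F(\delta)$ for all regular $\delta\in[\kappa,\theta]$, so that $e_\delta$ is onto for $\delta\le\lambda$, and $\eta$ is in the range of $e_\delta$ for every mentioned pair $(\delta,\eta)$. This is possible because $|f(\delta)|=F(\delta)$ for $\delta\le\lambda$, and $|f(\delta)|=\theta^+\le F(\delta)$ for $\lambda<\delta\le\theta$.

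The forcing $\bQ^f_{\le\theta}$ is computed in the same way in $M[G]$ and $V[G]$, and these maps identify it with a factor of $\bQ_{\le\theta}$. So \eqref{eqrelabel} defines a $V[G]$-generic filter $H^-\s\bQ^f_{\le\theta}$ with $Z\in V[G][H^-]$. A nice name for $Z$ has size at most $\theta$ and hence lies in $M[G]$. Finally, $H^-$ is generic over $M[G][H^+]\s V[G]$, so $H^*:=H^-\times H^+$ is as required.
\end{proof}

As $M[G][H^*]\s W$, the model $M[G][H^*]$ sees that $\mathcal S$ is a system with algebra $\bB$. Choose a name $\dot{\mathcal S}\in M[G]$ for $\mathcal S$, and $q^*\in H^*$ forcing that $\dot{\mathcal S}$ is a system of length $\nu$ and height $\mu$. Let $\bR$ be the iteration of $\bQ^f$ below $q^*$ with $\bR(\dot{\mathcal S})$. Put $(q',\dot r')\le^*(q,\dot r)$ iff $q'\le q$ and $q'\Vdash\dot r'\le^*\dot r$.

\begin{claim}
In $M[G]$, the forcing $\bR$ is a $(\kappa,\beta)$-block.
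\end{claim}
\begin{proof}
Work in $M[G]$. By Lemma~\ref{lalgebra}(2) and the closure of $\bQ^f$, the forcing $\bR$ is of Prikry type and weakly $\kappa$-closed. It has size at most $\beta^{++}$, since $|\bQ^f|\le\beta^+$ and the second factor has size less than $\beta$.

The first factor preserves cardinals and forces $2^\delta=\delta^{+m}$ for all regular $\delta\in[\rho,\beta)$. The second is $\rho$-cc and has size at most $2^\mu$, so it preserves these cardinals and these equalities. By Lemma~\ref{lalgebra}(3), it leaves no regular cardinal in $[\kappa,\rho)$.
\end{proof}

Fix $r_0\in\bP^*_{\kappa+1}$ with $r_0\rest\kappa\in G$ that chooses a copy of this block at stage $\kappa$, and such that $r_0\rest\kappa$ forces the chosen block to have the form just described. For every $W$-generic $K\s\bB$, the filter $G^*:=G*H^**K$ is $M$-generic for $\bP^*_{\kappa+1}$ and contains $r_0$.

We next define some names in $M$. For $\xi<\theta^+$, let $\bQ|\xi$ consist of the conditions in $\bQ_{\le\lambda}$ all of whose triples $(\delta,\eta,\epsilon)$ have $\eta<\xi$. This factor of $\bQ_{\le\lambda}$ has size at most $\theta$. Consider any $M$-generic $\bar G\s\bP^*$ containing $r_0$. Then $j$ lifts to an embedding $V[\bar G\rest\kappa]\to M[\bar G]$, and the following objects belong to $M[\bar G]$.
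\begin{itemize}
\item The sequence $a:=\langle j[g(i)]\mid i<\nu\rangle\cat\langle j[\lambda]\rangle\in j(Y)$, where $g$ is added by the second factor of the block.
\item The filter $H_\xi\s\bQ|\xi$ recovered from the first factor of the block through \eqref{eqrelabel}. This uses only the maps $e_\delta^{-1}\rest\xi$, whose sequence lies in $M$.
\item The condition $u_\xi:=\bigcup j[H_\xi]\in j(\bQ|\xi)$. Indeed, $j\rest(\bQ|\xi)$ is computed from the restriction of $j$ to a set of $\theta$ names, and $\theta<j(\kappa)$.
\end{itemize}
Let $\dot a$, $\dot H_\xi$ and $\dot u_\xi$ be the corresponding names in $M$. The name $\dot H_\xi$ depends only on $\bP^*_{\kappa+1}$, and $G^*$ interprets it as $H\cap(\bQ|\xi)$. For $\zeta<\xi$, the part of $u_\xi$ with second coordinate below $j(\zeta)$ is exactly $u_\zeta$.

The set $Y$ lies in $V[G]$ and has size $\lambda$, so all its subsets in $W$ lie in $V[G][H_{\le\lambda}]$. By the $\lambda^+$-cc, there is a list $\langle\dot A_\xi\mid\xi<\theta^+\rangle\in V$ of all $\bP*\dot\bQ_{\le\lambda}$-names for subsets of $Y$, up to equivalence and with repetitions, such that $\dot A_\xi$ is a $\bP*(\dot\bQ|\xi)$-name.

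\begin{claim}\label{clsequence}
In $V$ there are a $\le^*$-decreasing sequence of $(\kappa+1)$-tails $p_\xi\in\bP^*$ and a sequence of $\bP^*$-names $\dot q_\xi\in M$, for $\xi<\theta^+$, such that:
\begin{enumerate}
\item $r_0$ forces that $\dot q_\xi\in j(\dot\bQ|\xi)$ extends $\dot u_\xi$ and all $\dot q_\zeta$ for $\zeta<\xi$;
\item for densely many $r\le r_0$ in $\bP^*_{\kappa+1}$, the condition $(r\cat p_\xi,\dot q_\xi)$ decides ``$\dot a\in j(\dot A_\xi)$''.
\end{enumerate}
\end{claim}
\begin{proof}
At step $\xi$, the sequence constructed so far belongs to $M$. For $\zeta<\xi$, the condition $\dot q_\zeta$ is forced to lie in $j(\dot\bQ|\zeta)$ and to extend $\dot u_\zeta$, so it is compatible with $\dot u_\xi$. Hence $\dot u_\xi\cup\bigcup_{\zeta<\xi}\dot q_\zeta$ is forced to be a condition in $j(\dot\bQ|\xi)$. Let $\dot q_\xi$ name an extension of it in $j(\dot\bQ|\xi)$ that decides ``$\dot a\in j(\dot A_\xi)$''.

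Since $\xi<\beta$, Lemma~\ref{ltail} in $M$ gives a $(\kappa+1)$-tail $p_\xi$ that is $\le^*$ all the earlier ones and decides, modulo $\kappa+1$, whether $\dot q_\xi$ forces $\dot a\in j(\dot A_\xi)$.
\end{proof}

Now let $K\s\bB$ be $W$-generic and work in $W[K]$. The set
$$\mathcal F:=\{(r\cat p_\xi,\dot q_\xi)\mid r\in G^*,\ r\le r_0,\ \xi<\theta^+\}$$
is a directed subset of $j(\bP*\dot\bQ_{\le\lambda})$. Write $\mathcal F\Vdash\varphi$ iff some member of $\mathcal F$ forces $\varphi$ over $M$. Then
\begin{equation}\label{eqtransfer}
V[G][H_{\le\lambda}]\models\varphi(\dot x)\quad\Longrightarrow\quad\mathcal F\Vdash\varphi(j(\dot x)).
\end{equation}
To see this, take $(p,\dot q)\in G*H_{\le\lambda}$ forcing $\varphi(\dot x)$. For some $\xi$, there is $r\le r_0$ in $G^*$ with $r\rest\kappa\le p$ that forces $\dot q\in\dot H_\xi$. Then $(r\cat p_\xi,\dot q_\xi)\le j(p,\dot q)$.

Define
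$$\mathcal U:=\{\dot A^{G*H}\s Y\mid\mathcal F\Vdash\dot a\in j(\dot A)\}.$$
By \eqref{eqtransfer}, membership does not depend on the choice of name. By \eqref{eqtransfer} and Claim~\ref{clsequence}(2), $\mathcal U$ is an ultrafilter on $\pow(Y)^W$.

\begin{claim}
If $\langle C_\iota\mid\iota<\gamma\rangle\in W$ is a partition of $Y$ and $\gamma<\kappa$, then some $C_\iota$ belongs to $\mathcal U$.
\end{claim}
\begin{proof}
Fix a sequence in $V$ of names $\dot C_\iota$ from our list. By \eqref{eqtransfer}, some $(r\cat p_\xi,\dot q_\xi)\in\mathcal F$ forces $\dot a\in\bigcup_{\iota<\gamma}j(\dot C_\iota)$. We may take $\xi$ above the indices of all the $\dot C_\iota$.

Given $r'\le r$, extend $(r'\cat p_\xi,\dot q_\xi)$ to a condition $(s,\dot q)$ forcing $\dot a\in j(\dot C_\iota)$ for a particular $\iota$. Choose $r''\le s\rest(\kappa+1)$ such that $(r''\cat p_\xi,\dot q_\xi)$ decides this statement. The decision is positive, since $(r''\cat s,\dot q)$ extends both conditions.

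Thus the set of $r''$ for which $(r''\cat p_\xi,\dot q_\xi)$ forces $\dot a\in j(\dot C_\iota)$ for some $\iota$ is dense below $r$. It lies in $M$, so it meets $G^*$.
\end{proof}

For $\eta<\lambda$ we have $j(\eta)\in j[\lambda]=a(\nu)$, so $\{y\mid\eta\in y(\nu)\}\in\mathcal U$. Suppose that $t\in X_i$ and $[t]\in K$. Then $t\in V[G]$ and $t\s g$. Since $j$ has critical point $\kappa$, some member of $\mathcal F$ forces $j(\dot t)=\langle j[\dot g(k)]\mid k<i\rangle\s\dot a$. So $\{y\mid t\s y\}\in\mathcal U$.

The definition of $\mathcal U$ from $K$ is uniform and uses only parameters from $W$. It gives a $\bB$-name $\dot{\mathcal U}\in W$. In $W$, let $\pi(A)$ be the Boolean value of ``$\check A\in\dot{\mathcal U}$''. Then $\pi$ is a $\kappa$-complete homomorphism satisfying (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmb}]
Work in $W$. We prove the following by induction on cardinals $\mu\ge\kappa$:
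\begin{enumerate}
\item[(i)] if $\cf(\mu)\ge\kappa$, then there is a fine measure on $\pow_\kappa(\mu)$;
\item[(ii)] there is a system of limit length and height $\mu$.
\end{enumerate}
By (i), $\kappa$ is then strongly compact.

Suppose first that $\mu$ is regular, and let $\rho\le\mu$ be as in Lemma~\ref{lkey} for $\lambda=\mu$. As $V$ has no inaccessible cardinal above $\kappa$, either $\rho=\kappa$ or $\rho$ is a successor cardinal. In the second case the induction hypothesis supplies the required system. The algebra $\bB$ of the lemma carries a $\kappa$-complete ultrafilter, namely $\{b\mid\emptyset\in b\}$ in the nontrivial case. Pull it back along $\pi$ and project by $y\mapsto y(\nu)$. By (a), the result is a fine measure on $\pow_\kappa(\mu)$.

Suppose next that $\mu$ is singular and $\tau:=\cf(\mu)\ge\kappa$. Choose regular $\mu_\xi\ge\kappa$, $\xi<\tau$, increasing and cofinal in $\mu$, and fine measures $U_\xi$ on $\pow_\kappa(\mu_\xi)$. Let $E$ be the image of a fine measure on $\pow_\kappa(\tau)$ under $x\mapsto\sup x$. Then
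$$\{A\s\pow_\kappa(\mu)\mid\{\xi<\tau\mid A\cap\pow_\kappa(\mu_\xi)\in U_\xi\}\in E\}$$
is a fine measure. This proves (i).

For (ii), choose $\nu$ and $\langle\mu_i\mid i<\nu\rangle$ as follows. If $\cf(\mu)\ge\kappa$, let $\nu:=\omega$ and $\mu_i:=\mu$. Otherwise let $\nu:=\cf(\mu)$, and let the $\mu_i\ge\kappa$ be regular, strictly increasing and cofinal in $\mu$. In both cases we have fine measures $U_i$ on $\pow_\kappa(\mu_i)$. We define the maps $\pi_{ki}$ by recursion on $i<\nu$, always letting $\pi_{ii}$ be the identity.

At a successor step, put
$$\pi_{i,i+1}(A):=\{t\in X_i\mid\{x\mid t\cat\langle x\rangle\in A\}\in U_i\},$$
and $\pi_{k,i+1}:=\pi_{ki}\circ\pi_{i,i+1}$ for $k<i$. Conditions (S1)--(S3) are preserved.

At a limit step $i<\nu$, the maps defined so far form a system of length $i$ whose height $\mu':=\sup_{k<i}\mu_k$ is singular. Since $F(\delta)<\mu'$ for all regular $\delta\in[\kappa,\mu')$, Lemma~\ref{lkey} applies with $\rho=\lambda=(\mu')^+$. Let $\pi$ be the resulting homomorphism, and for $k<i$ and $A\s X_i$ put
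$$\pi_{ki}(A):=\pi(\{y\mid y\rest i\in A\})\cap X_k.$$
By (b) and Lemma~\ref{lalgebra}(3), we have $\pi(\{y\mid y\rest k\in X_k\})=1$ for all $k<i$. By $\kappa$-completeness the same holds for $k=i$. So each $\pi_{ki}$ is a $\kappa$-complete homomorphism. Condition (S1) holds because $\pi$ takes its values in the algebra of the system, and (S2) follows from (b), since $t\in[t]$. This completes the recursion and proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corc}]
One can force $\gch$ while preserving a supercompact cardinal $\kappa$ \cite{Menas}. Cut the universe at the first inaccessible cardinal above $\kappa$, if there is one. Now apply Theorem~\ref{thmb} with $m=2$ and $F(\lambda)=\lambda^+$. We saw at the start of this section that $\gch$ also holds in $W$ at the singular cardinals above $\kappa$.
\end{proof}

\begin{remark}
The range of $\alpha$ in Theorem~\ref{thma} is optimal. For $\alpha\ge\kappa$ the hypothesis holds automatically, since $\delta^{+\kappa}=\kappa$ for $\delta<\kappa$. On the other hand, $2^\kappa$ can be made arbitrarily large while $\kappa$ remains supercompact \cite{Laver}.
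\end{remark}

\begin{remark}
We do not know whether Theorem~\ref{thma} extends to bounds whose exponent varies with the cardinal, such as $2^\delta<\delta^{+\delta}$. Nor do we know whether Theorem~\ref{thmb} holds for infinite gaps, or in the presence of inaccessible cardinals above $\kappa$. The absence of such cardinals was used only to ensure that $\rho$ is $\kappa$ or a successor cardinal in the final induction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Apter2000} A.~W. Apter, \emph{On a problem of Woodin}, Arch. Math. Logic \textbf{39} (2000), 253--259.

\bibitem{Apter2012} A.~W. Apter, \emph{On some questions concerning strong compactness}, Arch. Math. Logic \textbf{51} (2012), 819--829.

\bibitem{Apter2022} A.~W. Apter, \emph{Strong compactness, square, GCH, and Woodin cardinals}, J. Symb. Log., published online 2022.

\bibitem{ApterGitik} A.~W. Apter and M.~Gitik, \emph{The least measurable can be strongly compact and indestructible}, J. Symb. Log. \textbf{63} (1998), 1404--1412.

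\bibitem{Baumgartner} J.~E. Baumgartner, \emph{Almost-disjoint sets, the dense set problem and the partition calculus}, Ann. Math. Logic \textbf{9} (1976), 401--439.

\bibitem{Gitik86} M.~Gitik, \emph{Changing cofinalities and the nonstationary ideal}, Israel J. Math. \textbf{56} (1986), 280--314.

\bibitem{GitikHB} M.~Gitik, \emph{Prikry-type forcings}, Handbook of Set Theory, Springer, 2010, 1351--1447.

\bibitem{Hamkins} J.~D. Hamkins, \emph{The lottery preparation}, Ann. Pure Appl. Logic \textbf{101} (2000), 103--146.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Kanamori} A.~Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

\bibitem{Ketonen} J.~Ketonen, \emph{Strong compactness and other cardinal sins}, Ann. Math. Logic \textbf{5} (1972), 47--76.

\bibitem{Laver} R.~Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. \textbf{29} (1978), 385--388.

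\bibitem{Levinski} J.-P. Levinski, \emph{Filters and large cardinals}, Ann. Pure Appl. Logic \textbf{72} (1995), 177--212.

\bibitem{Magidor} M.~Magidor, \emph{On the existence of nonregular ultrafilters and the cardinality of ultrapowers}, Trans. Amer. Math. Soc. \textbf{249} (1979), 97--111.

\bibitem{Menas} T.~K. Menas, \emph{Consistency results concerning supercompactness}, Trans. Amer. Math. Soc. \textbf{223} (1976), 61--91.

\bibitem{Solovay} R.~M. Solovay, \emph{Strongly compact cardinals and the GCH}, Proceedings of the Tarski Symposium, Proc. Sympos. Pure Math. \textbf{25}, Amer. Math. Soc., 1974, 365--372.

\bibitem{You} Z.~You, \emph{The generalized continuum hypothesis above a strongly compact cardinal}, preprint, 2026, arXiv:2610.07537.

\end{thebibliography}
\end{document}
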